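\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{booktabs}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\yr}{\mathrm{yr}}

\begin{document}
\title{Bounding environmental biases in the LISA massive black hole binary population at any eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gas around a massive black hole binary dephases its gravitational-wave signal, and LISA could mistake this for a violation of general relativity. A recent study of synthetic catalogs found this unlikely for circular orbits, constant torques and one modification of gravity. Eccentricity, however, can amplify environmental dephasing by orders of magnitude. Working at leading order in the adiabatic quadrupole approximation, we derive an upper bound that needs none of these restrictions. Suppose that the environment changes the orbit at a fractional rate of at most $\kappa$, with any time dependence. The last stretch $T$ of the signal then differs from a vacuum signal by an rms signal-to-noise ratio of at most $\A\varrho_0$, with $\varrho_0\simeq27\,(\kappa/10^{-7}\,\yr^{-1})(T/10\,\yr)^{3/2}(\mathrm{Gpc}/d_L)$. The factor $\A$ is at most $1.12$ for eccentricities up to $0.1$, and at most $35$ for all masses and all eccentricities. Summing over mergers bounds the expected log Bayes factor, the false-alarm probability and the linear bias of every test of general relativity, for every population model. In a benchmark population where $10\%$ of the binaries accrete near the Eddington rate, with chirp masses above $10^4\,M_\odot$ and eccentricities up to $0.1$, the rms bias stays below $0.8\sigma$ over ten years. At the same merger density, no choice of masses and eccentricities brings the forecast error on $\dot G/G$ below $2.8\times10^{-10}\,\yr^{-1}$.
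\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Laser Interferometer Space Antenna (LISA) will follow massive black hole binaries (MBHBs) for up to several years before they merge~\cite{Colpi}. Such long gravitational-wave (GW) signals are sensitive to departures from general relativity (GR) at negative post-Newtonian (PN) order, for instance a drift $G_1=\dot G/G$ of Newton's constant~\cite{YPS}. Accretion and disk torques affect the same part of the signal~\cite{BCP,Caputo,Garg22}. If they are left out of the templates, they can produce a false violation of GR in a single event~\cite{Garg24}, and small modeling errors can also accumulate across a catalog~\cite{Moore}.

Population-level methods to separate the two kinds of effects were proposed in Refs.~\cite{Yuan,Kejriwal}. The work closest to ours is that of Copparoni and Barausse~\cite{CB}, who compared accretion, migration and $\dot G$ on synthetic catalogs from five MBHB population models. Their posteriors were compatible with vacuum, and they concluded that realistic environments are unlikely to bias LISA's tests of GR. Zwick~\cite{Zwick26} estimated numerically the summed residual left by vacuum templates. Both studies assume circular orbits and constant torque coefficients.

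Eccentricity is the main question left open in Ref.~\cite{CB}. High harmonics bring the early inspiral, where the environment matters most, into the sensitive band~\cite{Xuan,Takatsy25}. For ground-based detectors, Ref.~\cite{Zwick25} reports gains of $10^2$--$10^5$ in the signal-to-noise ratio (SNR) of the dephasing, growing as a power of the highest harmonic retained. Gains above an order of magnitude survive full parameter estimation~\cite{Takatsy26}. Gas-driven MBHBs should reach the LISA band with eccentricities of $10^{-3}$--$10^{-2}$~\cite{Zrake}, but mergers induced by a third black hole can be highly eccentric~\cite{Bonetti}. To our knowledge, no limit on the amplification has been established.

In this work we prove that there is such a limit at fixed observation time. The SNR of the environmental residual obeys a bound that is independent of the masses and of the torque history. Eccentricity raises this bound by a factor of at most $35$, with all harmonics included [Eq.~\eqref{eq:main}]. Summing over mergers gives an explicit condition under which no test of GR is appreciably biased [Eqs.~\eqref{eq:Z}--\eqref{eq:fa}]. The condition involves only the merger density and the strength of the environment, and no synthetic catalog is needed.

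Several ingredients are known. We measure waveform errors by their noise-weighted norm~\cite{CV,Lindblom}. Perturbed eccentric inspirals were studied in Ref.~\cite{Takatsy25}, and we use published sums over the harmonics of a Keplerian orbit~\cite{PM,Arun08,Arun09,Munna}. The masses cancel for the same reason that makes binaries standard sirens~\cite{Schutz}, and our sum over mergers follows Phinney's argument for GW backgrounds~\cite{Phinney}. What is new is the control of the residual uniformly in eccentricity, and its consequences for the population.

Section~\ref{sec:drifts} derives the response of an eccentric inspiral to arbitrary slow perturbations. Section~\ref{sec:single} bounds the residual of one event, and Sec.~\ref{sec:pop} treats the population. We set $G_N=c=1$. Masses, times and rates refer to the detector frame unless we say otherwise.

\section{Modifications of an eccentric inspiral}
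\label{sec:drifts}

Let $\Mc$ be the chirp mass, $n$ the mean motion and $e$ the eccentricity. Define $x=e^2$, $j=\sqrt{1-x}$ and
\begin{equation}
p_0=1+\tfrac{73}{24}x+\tfrac{37}{96}x^2,\qquad b=1+\tfrac{121}{304}x .
\end{equation}
We add three drifts to the orbit-averaged equations of Peters~\cite{Peters}:
\begin{subequations}
\label{eq:eom}
\begin{align}
\frac{\dot n}{n}&=\frac{96}{5}\Mc^{5/3}n^{8/3}\frac{p_0}{j^7}+u_n,\\
\frac{\dot e}{ej^2}&=-\frac{304}{15}\Mc^{5/3}n^{8/3}\frac{b}{j^7}+u_e,\\
\frac53\frac{\dot\Mc}{\Mc}&=u_M .
\end{align}
\end{subequations}
The drifts are arbitrary bounded functions of time. The binary is observed for a time $T$ up to merger, starting from eccentricity $e_0$. We measure the strength of the perturbation by
\begin{equation}
\kappa=\sup|u_n|+\tfrac38\sup|u_M|+6e_0^2\sup|u_e| ,
\label{eq:kappa}
\end{equation}
with suprema taken over the observation.

Our model consists of Eqs.~\eqref{eq:eom}, solved to first order in $\kappa T$, together with quadrupole waveforms in the stationary-phase approximation. As in Refs.~\cite{CB,Takatsy26}, we keep the changes in phase and drop those in amplitude, which are smaller by the inverse of the number of remaining orbits. All bounds below are statements about this model. The dephasing itself need not be small.

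\subsection{Environmental and modified-gravity drifts}
\label{subsec:examples}

Let both bodies accrete at the rate $\dot M/M=f_{\rm Edd}/\tau_S$, with $\tau_S=4.5\times10^7\,\yr$, conserving the orbital actions. Then $u_n=5\dot M/M$, $u_M=\frac53\dot M/M$ and $u_e=0$. A disk torque $\xi\dot Mna^2$ on a circular binary of separation $a$ and symmetric mass ratio $\eta$ gives $u_n=-3\xi\dot M/(\eta M)$. In the source frame the two effects combine to
\begin{equation}
\kappa_s=(1+z)\kappa\lesssim\Big(1.3+2.7\,\frac{|\xi|}{4\eta}\Big)\,10^{-7}f_{\rm Edd}\,\yr^{-1}.
\label{eq:gas}
\end{equation}
We use Eq.~\eqref{eq:gas} only to interpret results that are stated in terms of $\kappa$.\footnote{The coefficient printed in Eq.~(3) of Ref.~\cite{CB} corresponds to a torque about ten times larger at given $\xi f_{\rm Edd}$. Either normalization can be inserted in our bounds.}

A drift of Newton's constant at fixed masses has $u_n=2G_1$, $u_M=\frac53G_1$ and $u_e=0$ in the source frame, so $\kappa_s=\frac{21}{8}|G_1|$. A line-of-sight acceleration $\dot v$ has $u_n=-\dot v$, $u_M=\frac53\dot v$ and $u_e=0$.

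\subsection{Vacuum evolution}

In vacuum, the time left before merger is
\begin{equation}
\theta=\frac{5}{256}\Mc^{-5/3}n^{-8/3}j^7w(x),\qquad w(0)=1 .
\label{eq:theta}
\end{equation}
With $\gamma=wp_0$ and $H=\frac{19}{48}wb$, Eqs.~\eqref{eq:eom} and~\eqref{eq:theta} give
\begin{equation}
\begin{gathered}
\frac{\dd\ln n}{\dd\ln\theta}=-\frac38\gamma,\qquad
\frac{\dd\ln(e/j)}{\dd\ln\theta}=H,\\
\frac{\dd\ln(j^7w)}{\dd\ln\theta}=1-\gamma .
\end{gathered}
\label{eq:slopes}
\end{equation}
Since $p_0/j^7$ decreases during the inspiral, freezing it would shorten the time to merger. Hence $\gamma\ge1$.

We need two upper bounds on $w$. The last two of Eqs.~\eqref{eq:slopes} are equivalent to
\begin{equation}
\mathcal Lw\equiv\tfrac{19}{24}xj^2b\,w'+Rw=1,
\end{equation}
where $R=1+\frac{13}{48}x-\frac{551}{768}x^2>0$. Any function $W$ with $W(0)=1$ and $\mathcal LW\ge1$ satisfies $W\ge w$. Otherwise there would be a point where $W-w<0$ and $(W-w)'\le0$, and there $\mathcal LW<1$. With $\epsilon=343/768$, we claim that
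\begin{equation}
w\le\frac{1}{1-\epsilon x^2},\qquad w\le\frac1{1-\epsilon+\epsilon j}.
\label{eq:wbounds}
\end{equation}
The first function is increasing and $R=1-\epsilon x^2+\frac{13}{48}xj^2$, so it satisfies $\mathcal LW\ge1$. For the second, set $h=1-\epsilon+\epsilon j$. Using $R=1-\epsilon+j^2(\epsilon+\frac{551}{768}x)$ and $\frac{19}{48}b=1-\epsilon-\frac{121}{768}j^2$, we find
\begin{equation}
\begin{split}
\mathcal L\frac1h-1=\frac{xj}{h^2}\Big[&\epsilon\Big(1-\epsilon-\frac{h}{1+j}\Big)\\
&+\frac{j}{768}\,(551h-121\epsilon j)\Big].
\end{split}
\end{equation}
Both terms are nonnegative, because $\epsilon<\frac12$ and $h\ge\epsilon j$.

The first bound in Eq.~\eqref{eq:wbounds} implies $p_0-1/w\le\frac{73}{24}x+\frac{639}{768}x^2\le\frac{73}{24}xb$. Therefore
\begin{equation}
0\le\frac{\gamma-1}{H}=\frac{48}{19}\,\frac{p_0-1/w}{b}\le\frac{146}{19}\,x .
\label{eq:gH}
\end{equation}

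\subsection{Dephasing for an arbitrary drift history}

Define $\zeta(e)$ by $\dd\ln(e/j)=H\,\dd\zeta$. Regard $\theta$ and $C=\ln\theta-\zeta$ as functions of the instantaneous elements. In vacuum $\dot\theta=-1$ and $\dot C=0$. Since $\dd\ln(j^7w)=(1-\gamma)\,\dd\zeta$, with the drifts included we have
\begin{equation}
\begin{split}
\dot\theta&=-1-\theta\,U,\quad U=u_M+\tfrac83u_n+(\gamma-1)u_e/H,\\
\dot C&=-U-u_e/H .
\end{split}
\end{equation}

From now on $t$ denotes the time \emph{before} merger. We compare the binary with the vacuum binary that merges at the same time, with the same final $\Mc$ and $C$. At first order they differ by
\begin{equation}
\begin{gathered}
\delta\theta=\int_0^t t_1U\,\dd t_1,\qquad
\delta C=\int_0^t\Big(U+\frac{u_e}{H}\Big)\dd t_1,\\
\tfrac53\,\delta\ln\Mc=-\int_0^tu_M\,\dd t_1 .
\end{gathered}
\end{equation}
Varying Eq.~\eqref{eq:theta} gives $\frac83\nu=-\frac53\delta\ln\Mc-\gamma\,\delta\theta/t+(\gamma-1)\delta C$ for $\nu=\delta\ln n$. With $s=t_1/t$, this is
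\begin{equation}
\begin{split}
\nu(t)=\int_0^t\dd t_1\Big\{&[\gamma(1-s)-1]\,u_n+\tfrac38\gamma(1-s)\,u_M\\
&+\frac38\,\frac{(\gamma-1)\gamma_1-s\gamma(\gamma_1-1)}{H_1}\,u_e\Big\}.
\end{split}
\label{eq:green}
\end{equation}
Here $\gamma$ is evaluated at $t$, while $\gamma_1$, $H_1$ and the drifts are evaluated at $t_1$.

The absolute value of the first kernel has mean $[(\gamma-1)^2+1]/(2\gamma)\le\gamma/2$ over $s\in[0,1]$. The second kernel has mean $3\gamma/16$. The third is a difference of two nonnegative terms. The ratio $\gamma/H=48p_0/(19b)$ increases with $x$, and $x(t_1)\le x(t)$. By Eq.~\eqref{eq:gH}, each term is then at most $\frac38\cdot\frac{146}{19}\gamma x\le3\gamma e_0^2$. Adding the three contributions,
\begin{equation}
|\nu(t)|\le\tfrac12\,\gamma\,\kappa\,t .
\label{eq:nu}
\end{equation}

The quadrupole radiation consists of harmonics with phases $kl+m\varpi$. Here $l$ is the mean anomaly, $\varpi$ is the longitude of periastron, $k\ge1$ and $m=0,\pm2$. We choose the vacuum binary to have the same $l+\varpi$ at merger, which leaves one free constant $\psi_0$. Up to an overall sign, the dephasing of each harmonic is
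\begin{equation}
\delta_{km}=k\psi(t)-(k-m)\psi_0,\qquad\psi(t)=\int_0^tn\nu\,\dd t_1 .
\label{eq:delta}
\end{equation}

Two known cases provide a check. A circular binary with constant $u_n$ has $\psi=-\frac4{13}u_nnt^2$, which is the usual $-4\,$PN term. A constant acceleration gives $\nu=\dot vt(1-\frac3{16}\gamma)$, and so $\psi=\frac12\dot vnt^2$. This is the R{\o}mer delay, correctly recovered at every eccentricity.

\section{Single-event analysis}
\label{sec:single}

\subsection{Residual and LISA sensitivity}

Let $r$ be the difference between the signal and the vacuum signal just defined. Let $\varrho^2$ be its squared SNR $\|r\|^2$, averaged over sky position, orientation and orbital phase. Refitting the vacuum parameters can only reduce the residual.

A harmonic of power $P_{km}$ has $\langle\dot h_+^2+\dot h_\times^2\rangle=4P_{km}/d_L^2$, and different harmonics are orthogonal under the average. With $\omega_k=kn$,
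\begin{equation}
\varrho^2=\frac{8}{d_L^2}\int_0^T\dd t\sum_{k,m}\frac{P_{km}\,|e^{i\delta_{km}}-1|^2}{\omega_k^2\,S_n(\omega_k)} .
\label{eq:rho}
\end{equation}
We will use $|e^{i\delta}-1|\le|\delta|$.

The sky-averaged LISA sensitivity of Ref.~\cite{RCL} is a sum of nonnegative terms. Keeping only its white and $\omega^{-4}$ parts gives $S_n\ge1.2\times10^{-40}\,\mathrm{s}+S_4\,\omega^{-4}$. Hence, at all frequencies,
\begin{equation}
\begin{split}
\omega^4S_n&\ge S_4=2.2\times10^{-47}\,\mathrm{s^{-3}},\\
\omega^2S_n&\ge S_2=1.0\times10^{-43}\,\mathrm{s^{-1}} .
\end{split}
\label{eq:noise}
\end{equation}
The second line follows from the inequality of arithmetic and geometric means. Confusion noise only increases $S_n$.

With $P_c=\frac{32}5(\Mc n)^{10/3}$, the required sums are~\cite{PM,Arun08,Arun09,Munna}
\begin{equation}
\begin{aligned}
\sum P_{km}&=\frac{P_c\,p_0}{j^7},&\sum k^2P_{km}&=\frac{4P_c\,p_2}{j^{13}},\\
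\sum km\,P_{km}&=\frac{4P_c\,\tilde p}{j^{10}},&\sum k^4P_{km}&=\frac{16P_c\,p_4}{j^{19}},
\end{aligned}
\label{eq:sums}
\end{equation}
where
\begin{align}
p_2={}&1+\tfrac{85}{6}x+\tfrac{5171}{192}x^2+\tfrac{1751}{192}x^3+\tfrac{297}{1024}x^4,\nonumber\\
\tilde p={}&1+\tfrac{229}{32}x+\tfrac{327}{64}x^2+\tfrac{69}{256}x^3,\nonumber\\
p_4={}&1+\tfrac{16579}{384}x+\tfrac{459595}{1536}x^2+\tfrac{847853}{1536}x^3\nonumber\\
&+\tfrac{3672745}{12288}x^4+\tfrac{1997845}{49152}x^5+\tfrac{41325}{65536}x^6 .
\end{align}
These are the enhancement functions of the leading logarithmic terms in the PN fluxes. The function $\tilde p/j^{10}$ is the one for angular momentum, which a harmonic carries away at the rate $mP_{km}/\omega_k$.

Finally, let $E=\frac12\Mc^{5/3}n^{2/3}$ be the binding energy. Equation~\eqref{eq:theta} gives
\begin{equation}
P_cn^2=\frac{5}{2048}\frac{j^{14}w^2}{t^2},\qquad En^2=\frac5{512}\frac{j^7w}{t}.
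\label{eq:siren}
\end{equation}
Neither expression contains the masses. Our bounds will be multiples of
\begin{equation}
\begin{split}
\varrho_0&=\Big(\frac{5}{2028}\Big)^{1/2}\frac{\kappa\,T^{3/2}}{d_L\sqrt{S_2}}\\
&\simeq27\,\frac{\kappa}{10^{-7}\,\yr^{-1}}\Big(\frac{T}{10\,\yr}\Big)^{3/2}\frac{\rm Gpc}{d_L}.
\end{split}
\label{eq:rho0}
\end{equation}

\subsection{Low and moderate eccentricity}

Set $\bar w=(1-\epsilon e_0^4)^{-1}$ and $\bar\gamma=\bar w\,p_0(e_0^2)$. These bound $w$ and $\gamma$ throughout the observation. Assume that $\bar\gamma<16/3$, which holds for $e_0\le0.9$. By Eq.~\eqref{eq:slopes}, $n(t_1)\le n(t)(t/t_1)^{3\bar\gamma/8}$ for $t_1<t$. Equation~\eqref{eq:nu} then gives
\begin{equation}
|\psi|\le y\,\kappa\,nt^2,\qquad y=\frac{4\bar\gamma}{16-3\bar\gamma}.
\end{equation}
Choose $\psi_0=0$, so that $\delta_{km}=k\psi$. Inserting Eqs.~\eqref{eq:noise}, \eqref{eq:sums} and~\eqref{eq:siren} in Eq.~\eqref{eq:rho}, we obtain
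\begin{align}
\varrho^2&\le\frac{5y^2\kappa^2}{64\,d_L^2S_2}\int_0^Tjw^2p_2\,t^2\,\dd t,
\label{eq:b2}\\
\varrho^2&\le\frac{5y^2\kappa^2\omega_c^2T^{3/4}}{64\,d_L^2S_4}\int_0^Tj^{1/4}w^{11/4}p_4\,t^{5/4}\,\dd t .
\label{eq:b4}
\end{align}
In the second line we used $(2n)^2=\omega_c^2(j^7wT/t)^{3/4}$, where $\omega_c=2[5/(256T)]^{3/8}\Mc^{-5/8}$.

The polynomials increase with $x$, and $j\le1$. The two bounds therefore give $\varrho\le\A_2\varrho_0$ and $\varrho\le(\Mc_*/\Mc)^{5/8}\A_4\varrho_0$, with
\begin{equation}
\A_2=\tfrac{13}{4}\,y\,\bar w\sqrt{p_2},\qquad
\A_4=\tfrac{13}{4}\,y\,\bar w^{11/8}\sqrt{p_4}
\label{eq:A24}
\end{equation}
evaluated at $e_0$. The mass scale is defined by $(\Mc_*/\Mc)^{5/4}=4\omega_c^2S_2/(3S_4)$, which gives
\begin{equation}
\Mc_*\simeq490\,M_\odot\,(T/10\,\yr)^{-3/5}.
\end{equation}
Table~\ref{tab:A} lists values of $\A_2$ and $\A_4$.

\begin{table}[t]
\centering
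\begin{tabular}{c|cccccc}
\toprule
$e_0$&0&0.1&0.2&0.3&0.5&0.7\\
\midrule
$\A_2$&1&1.12&1.47&2.18&5.91&22.7\\
$\A_4$&1&1.26&2.09&3.84&15.1&80\\
\bottomrule
\end{tabular}
\caption{The factors of Eq.~\eqref{eq:A24}, rounded upward.}
\label{tab:A}
\end{table}

\subsection{Arbitrary eccentricity}

The choice $\psi_0=0$ fails as $e_0\to1$. Most of $\psi$ then accumulates during the late, fast orbits. Carried back to early times, it dephases very high harmonics. We avoid this by choosing $\psi_0=\psi(T)$, which aligns the mean anomalies at the start of the observation. Equation~\eqref{eq:delta} becomes
\begin{equation}
\delta_{km}(t)=\int_0^T\dd t_1\,n(t_1)\nu(t_1)\,\chi_{km}(t;t_1),
\label{eq:chi}
\end{equation}
with $\chi_{km}=m$ for $t>t_1$ and $\chi_{km}=m-k$ for $t<t_1$. The early weight is bounded, and the late weight vanishes once the orbit is circular.

Define the norm $\|\delta\|_P^2=\int_0^T\dd t\sum P_{km}\delta_{km}^2$, so that $\varrho^2\le8\|\delta\|_P^2/(d_L^2S_2)$. We now show that
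\begin{equation}
\|\chi(\,\cdot\,;t_1)\|_P^2\le4EV\big|_{t_1},\qquad V=\frac{1+5x}{j^6}.
\label{eq:chinorm}
\end{equation}
The interval $t>t_1$ contributes at most $4E(t_1)$, because $m^2\le4$ and the energy radiated during it is less than $E(t_1)$. For $t<t_1$, Eq.~\eqref{eq:sums} gives
\begin{equation}
\sum(k-m)^2P_{km}\le Q\equiv4P_c\Big(\frac{p_2}{j^{13}}-\frac{2\tilde p}{j^{10}}+\frac{p_0}{j^7}\Big).
\end{equation}
Along the vacuum inspiral, $\dd E/\dd t=-P_cp_0/j^7$ and $\dd x/\dd t=\frac{19}6(P_c/E)\,xb/j^5$. Also $V'=(8+10x)/j^8$. Therefore
\begin{equation}
\frac{\dd}{\dd t}\big[4E(V-1)\big]-Q=\frac{4P_c}{j^{13}}\,\Delta,
\end{equation}
where
\begin{equation}
\begin{split}
\Delta&=\tfrac{19}6xb(8+10x)-p_0(1+5x)-p_2+2j^3\tilde p\\
&=-2+\tfrac{25}{8}x-\tfrac{149}{192}x^2+\tfrac{299}{192}x^3-\tfrac{297}{1024}x^4+2j^3\tilde p .
\end{split}
\end{equation}
Since $j^3\tilde p\ge(1-x)^2(1+2x)$ and $x^4\le x^3$, we have
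\begin{equation}
\Delta\ge x\,(3.1-6.8x+5.2x^2)\ge0,
\end{equation}
as the quadratic has negative discriminant. Moreover, $E(V-1)$ is nonnegative. It follows that $\int_0^{t_1}Q\,\dd t\le4E(V-1)|_{t_1}$, which proves Eq.~\eqref{eq:chinorm}.

We now apply Minkowski's inequality to Eq.~\eqref{eq:chi}, and use Eqs.~\eqref{eq:nu}, \eqref{eq:siren} and~\eqref{eq:chinorm}:
\begin{equation}
\|\delta\|_P\le\kappa\Big(\frac5{512}\Big)^{1/2}\int_0^T\sqrt{t\,Y}\,\dd t,
\end{equation}
with $Y=w^3p_0^2\,j\,(1+5x)$. This gives
\begin{equation}
\varrho^2\le\tfrac{169}{12}\,\varrho_0^2\,\sup Y .
\end{equation}

It remains to bound $Y$. For $0\le j\le1$,
\begin{align}
p_0&=\tfrac{425}{96}\big(1-\tfrac{366}{425}j^2+\tfrac{37}{425}j^4\big)\le\tfrac{425}{96}\,e^{-366j^2/425},\nonumber\\
1+5x&=6\big(1-\tfrac56j^2\big)\le6\,e^{-5j^2/6}.
\end{align}
The first inequality follows from $e^{-q}\ge1-q+q^2/2-q^3/6$. Together with the second bound in Eq.~\eqref{eq:wbounds}, these give
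\begin{equation}
Y\le694\,g(j),\qquad g(j)=\frac{j\,e^{-2.555j^2}}{(1+0.807j)^3}.
\end{equation}
The function $\ln g$ is concave on $(0,1]$. At $j=0.29$ we have $g<0.1245$ and $0<(\ln g)'<0.005$, so the tangent line shows that $g<1/8$ everywhere. Hence $\varrho^2/\varrho_0^2\le\frac{169}{12}\cdot\frac{694}{8}<35^2$.

\subsection{Combined bound}

We have shown that for all masses, all $0\le e_0<1$ and all drift histories, there is a vacuum signal with
\begin{equation}
\varrho\le\A\,\varrho_0,\quad
\A=\min\Big\{35,\ \A_2,\ \Big(\frac{\Mc_*}{\Mc}\Big)^{5/8}\A_4\Big\}.
\label{eq:main}
\end{equation}
The last two entries apply for $e_0\le0.9$. For a fixed source, the vacuum signal is the one whose $\psi_0$ gives the smallest entry.

The scale $\varrho_0$ is the natural one. Take a circular binary with small constant $u_n$, and a noise curve $S_n=S_2/\omega^2$. Every step leading to Eq.~\eqref{eq:b2} is then an equality, so $\varrho=\varrho_0$. Refitting the chirp mass replaces $\int_0^T t^2\dd t$ by $\int_0^T(t-T/2)^2\dd t$, which only halves $\varrho$. LISA's instrumental noise is within a factor of two of this curve between $2$ and $5\,$mHz. We do not claim that the constant $35$ is optimal.

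Equation~\eqref{eq:main} is consistent with the large gains of Refs.~\cite{Zwick25,Takatsy26}. Those come from comparing with a circular binary whose early inspiral lies below the band, and which therefore falls far short of $\varrho_0$. Eccentricity can remove that suppression. It cannot raise the residual above $35\varrho_0$, however many harmonics are detected.

\section{Population-level inference}
\label{sec:pop}

\subsection{Information in the catalog}

We consider all binaries that merge during a mission of duration $T$, whether or not they are detected, so no selection function enters. Mergers form a Poisson process that is uniform in time. Sky positions and orientations are isotropic, and orbital phases are uniform. These angles are independent of the other parameters and of the drifts. The drifts may be correlated in any way with mass, redshift and eccentricity.

Rotating a polarization angle by $\pi/2$ reverses the sign of that source's residual. Cross terms between sources therefore vanish on average, and
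\begin{equation}
Z^2\equiv\mathbb E\Big\|\sum_ir_i\Big\|^2=\mathbb E\sum_i\varrho_i^2 .
\end{equation}

Let $\dd\mathcal N$ be the comoving number density of mergers in an element of redshift and source parameters. They are observed at the rate $4\pi d_L^2(1+z)^{-2}\dd\mathcal N$. We apply Eq.~\eqref{eq:main} to each source, with $e_0$ and $\kappa$ referring to the last $T$ of its inspiral, and integrate over the time $T_1\le T$ for which it is observed. The first two entries of Eq.~\eqref{eq:main} give $\varrho^2\propto T_1^3$, and the third gives $\varrho^2\propto T_1^{9/4}$. The distance cancels, leaving
\begin{equation}
Z^2\le\frac{5\pi}{2028}\frac{T^4}{S_2}\int\dd\mathcal N\,\frac{\bar\A^2\kappa_s^2}{(1+z)^4}.
\label{eq:Z}
\end{equation}
Here $\bar\A\le35$ is $\A$ with its third entry multiplied by $4/\sqrt{13}$.

Define $\mathcal N_4=\int\dd\mathcal N\,(1+z)^{-4}$, and let $\kappa_{\rm rms}$ be the rms of $\kappa_s$ with the same weight. If $\bar\A\le\A_{\max}$ across the population, then
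\begin{equation}
Z\lesssim2.7\,\A_{\max}\,\frac{\kappa_{\rm rms}}{10^{-7}\,\yr^{-1}}
\Big(\frac{\mathcal N_4}{10^{-3}\,\mathrm{Mpc}^{-3}}\Big)^{1/2}\Big(\frac{T}{10\,\yr}\Big)^2 .
\label{eq:Znum}
\end{equation}

Let $\mathcal P_E$ be the distribution of the data in the presence of the environments. Let $\mathcal P_V$ be its distribution when each source is replaced by the matched vacuum binary. For a fixed catalog these are Gaussians whose means differ by $r=\sum r_i$, and their relative entropy is $\|r\|^2/2$. By joint convexity~\cite{CT}, averaging over catalogs gives
\begin{equation}
D(\mathcal P_E\|\mathcal P_V)\le Z^2/2 .
\label{eq:KL}
\end{equation}
This has three consequences.

\emph{Bayes factors.} Let $\mathcal H_X$ be any hypothesis, environmental or modified-gravity, with evidence $\mathcal P_X$. Its Bayes factor against the vacuum population satisfies
\begin{equation}
\mathbb E_E\ln\mathcal B^X_V=D(\mathcal P_E\|\mathcal P_V)-D(\mathcal P_E\|\mathcal P_X)\le Z^2/2 .
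\end{equation}

\emph{False alarms.} Suppose that a test rejects vacuum GR with probability $p$ under $\mathcal P_V$ and $p'$ under $\mathcal P_E$. The data-processing inequality~\cite{CT} gives
\begin{equation}
p'\ln\frac{p'}{p}+(1-p')\ln\frac{1-p'}{1-p}\le\frac{Z^2}{2}.
\label{eq:fa}
\end{equation}
For $Z\le1$, a spurious $5\sigma$ claim has probability below $5\%$. This statement and the previous one do not assume a Gaussian posterior.

\emph{Parameter biases.} In the linear-signal approximation, the bias of any deviation parameter in units of its statistical error is the projection of $r$ on a unit vector~\cite{CV}. Its rms is therefore at most $Z$, at any PN order.

The systematic part of the bias is smaller if few binaries are active. Suppose that, given its vacuum parameters, each binary has a nonzero drift with probability at most $\lambda$, independently of the others. A universal parameter estimated by inverse-variance weighting has normalized bias $\sum_ic_iz_i$, where $\sum_ic_i^2=1$ and $|z_i|\le\|r_i\|$. Average over the environments only, and apply the Cauchy--Schwarz inequality twice:
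\begin{equation}
\Big|\sum_ic_i\langle z_i\rangle\Big|^2\le\sum_i\langle\|r_i\|\rangle^2\le\lambda\sum_i\langle\|r_i\|^2\rangle .
\label{eq:lambda}
\end{equation}
The rms of this mean bias over catalogs is thus at most $\sqrt\lambda\,Z$.

\subsection{Population constraints on environmental effects}

One merger per year at $z=1$, $3$ or $6$ contributes $1.4\times10^{-3}$, $2.4\times10^{-5}$ or $1.5\times10^{-6}\,\mathrm{Mpc}^{-3}$ to $\mathcal N_4$. These values use comoving distances of $3.4$, $6.5$ and $8.4\,$Gpc. As a benchmark we take $\mathcal N_4=2\times10^{-3}\,\mathrm{Mpc}^{-3}$, which corresponds to $1$, $20$ and $100$ mergers per year at these redshifts. We also take $\kappa_{\rm rms}=10^{-7}\,\yr^{-1}$. By Eq.~\eqref{eq:gas}, this describes comparable-mass binaries with $\xi=1$, of which $10\%$ accrete at $f_{\rm Edd}\simeq0.8$. Table~\ref{tab:Z} gives the resulting bounds.\footnote{Only radiation received during the mission is counted here. The larger residual quoted for circular binaries in Ref.~\cite{Zwick26} comes from a frequency-domain estimate that sets aside the boundaries of the observation. We have not attempted to reproduce it.}

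\begin{table}[t]
\centering
\begin{tabular}{cc|cc}
\toprule
eccentricity&chirp mass&$T=4\,\yr$&$T=10\,\yr$\\
\midrule
$e_0\le0.1$&$\ge10^5\,M_\odot$&0.043&0.19\\
$e_0\le0.1$&$\ge10^4\,M_\odot$&0.18&0.80\\
$e_0\le0.1$&any&0.67&4.2\\
$e_0\le0.5$&$\ge10^4\,M_\odot$&2.2&9.6\\
any&any&22&132\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $Z$ from Eq.~\eqref{eq:Z}, for $\mathcal N_4=2\times10^{-3}\,\mathrm{Mpc}^{-3}$ and $\kappa_{\rm rms}=10^{-7}\,\yr^{-1}$. The entries scale as $\kappa_{\rm rms}\sqrt{\mathcal N_4}$. The contributions of subpopulations add in quadrature.}
\label{tab:Z}
\end{table}

The first two rows cover the eccentricities expected from gas-driven evolution~\cite{Zrake} with a wide margin. For $\Mc\ge10^4\,M_\odot$ and a ten-year mission, no hypothesis can gain more than $0.32$ in expected $\ln\mathcal B$ over vacuum. No test has an rms bias above $0.8\sigma$. With $\lambda=0.1$, the mean bias of a universal parameter is below $0.26\sigma$ in rms. In this regime the conclusion of Ref.~\cite{CB} thus holds for every torque history and every test.

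The last row makes no assumption on masses or eccentricities. It guarantees $Z\le1$ in a four-year mission whenever $\kappa_{\rm rms}\le4.5\times10^{-9}\,\yr^{-1}$. Suppose instead that $10\%$ of the binaries have $\kappa_s=4\times10^{-8}\,\yr^{-1}$, which is typical of $f_{\rm Edd}=0.1$. Then Eq.~\eqref{eq:lambda} keeps the mean bias below $0.9\sigma$ over four years, even if every source has the least favorable mass and eccentricity.

The bound does not rule out a bias from highly eccentric binaries that accrete near the Eddington rate. It also does not cover the most extreme injection of Ref.~\cite{CB}, in which half of the binaries are active with a super-Eddington tail. The results of that paper show that some limit on $\kappa$ is needed. In the last column of its Table~III, injecting $G_1=10^{-6}$ and $2\times10^{-6}\,\yr^{-1}$ shifts the log Bayes factor from its vacuum value by $0.69$ and $2.81$. The extreme migration injection shifts it by $1.32$. For a Gaussian likelihood this shift equals $\hat G_1^2/(2\sigma_{G_1}^2\ln10)$, where $\hat G_1$ is the recovered value. Migration is therefore recovered as $|\hat G_1|\simeq1.4\times10^{-6}\,\yr^{-1}$, about $2.5\sigma$ from zero. The Occam factor keeps this bias from appearing as a preference for modified gravity.

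\subsection{Population constraints on $\dot G$}

A drift of Newton's constant is itself a perturbation of the form~\eqref{eq:eom}, with $\kappa_s=\frac{21}8|G_1|$ for every source. The marginalized Fisher information $\sigma_{G_1}^{-2}$ is the minimum of $\|r\|^2/G_1^2$ over shifts of the vacuum parameters, in the limit $G_1\to0$. It cannot exceed the value for our particular choice of vacuum signal. Equation~\eqref{eq:Z} then gives
\begin{equation}
\mathbb E\,\sigma_{G_1}^{-2}\le\Big(\frac{21}{8}\Big)^2\frac{5\pi}{2028}\frac{T^4}{S_2}\,\A_{\max}^2\,\mathcal N_4 .
\end{equation}

Consider the benchmark density and $T=10\,\yr$. For $\Mc\ge10^4\,M_\odot$ and $e_0\le0.1$, the forecast error $(\mathbb E\,\sigma_{G_1}^{-2})^{-1/2}$ is at least $4.7\times10^{-8}\,\yr^{-1}$. This agrees with the floor of order $10^{-7}\,\yr^{-1}$ found in the five circular catalogs of Ref.~\cite{CB}. For arbitrary masses and eccentricities it is at least $2.8\times10^{-10}\,\yr^{-1}$. That is still more than two orders of magnitude above the Solar-System bounds of $10^{-12}$--$10^{-13}\,\yr^{-1}$ quoted there.

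\section{Conclusion}

We have bounded the imprint of the environment on LISA's merging MBHBs without assuming circular orbits, a constant torque or a particular population model. For one event, the residual SNR is at most $35\varrho_0$, whatever the masses and the eccentricity. For $e_0\le0.1$, the eccentric bounds exceed the circular ones by no more than $26\%$.

For the population, a single number $Z$ controls expected log Bayes factors, false-alarm probabilities and linear biases. Equation~\eqref{eq:Z} bounds it in terms of the merger density and the drift rates. This extends the conclusion of Ref.~\cite{CB} from a set of simulated circular examples to an explicit sufficient condition that applies to eccentric binaries and to every test of GR. The same argument limits the precision with which these sources can measure $\dot G$.

The results are upper bounds within the leading-order adiabatic model, which requires many orbits per radiation-reaction time. We have omitted PN corrections and higher multipoles. We expect these to matter little, because the weight in Eqs.~\eqref{eq:b2} and~\eqref{eq:b4} lies years before merger, except for extremely eccentric orbits with relativistic periastra. We have also omitted precession induced by the environment, forcing on the orbital timescale, and binaries that merge after the mission ends. Within the model and at the benchmark drift rate, a significant bias requires active binaries that are lighter than $10^4\,M_\odot$ or more eccentric than gas-driven evolution predicts. The abundance of such binaries is the astrophysical quantity that remains to be determined.

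\end{document}
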